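\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Structure Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notational conventions}
\numberwithin{equation}{section}

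\begin{document}
\title[Purely infinite $C^*$-algebras and finite cores]{Exact purely infinite simple $C^*$-algebras as Doplicher-Roberts algebras with simple finite cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a $C^*$-algebraic counterpart of Connes' discrete decomposition of type III factors. For every $0<\lambda<1$, every unital separable exact purely infinite simple $C^*$-algebra is the crossed product of a simple $C^*$-algebra with a unique tracial state by a corner endomorphism which scales the trace by $\lambda$. Nuclearity, the Universal Coefficient Theorem and $\OO_\infty$-absorption are not assumed. In particular, each such algebra is both a Cuntz-Pimsner and a Doplicher-Roberts algebra with a simple stably finite core, and its gauge action has a unique KMS state, of type $\mathrm{III}_\lambda$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
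\tableofcontents

\section*{Introduction}
By a theorem of Connes \cite{connes}, a factor of type $\mathrm{III}_\lambda$, $0<\lambda<1$, is the crossed product of a semifinite factor by an automorphism which scales the trace. The first separable purely infinite simple $C^*$-algebras came with the same structure. Cuntz \cite{cuntz} described $\OO_n$ as the crossed product of a UHF-algebra by an endomorphism which scales the trace by $1/n$, and he pointed out the analogy with factors of type $\mathrm{III}_{1/n}$.

This description is the common origin of crossed products by corner endomorphisms \cite{paschke}, Doplicher-Roberts algebras \cite{dr} and Cuntz-Pimsner algebras \cite{pimsner}. Kwa\'sniewski \cite{kwa} brought these constructions together by means of right tensor $C^*$-precategories. Each of them yields an algebra with a gauge action of the circle, and the algebra is studied through its \emph{core}, the fixed point algebra of that action. As shown in \cite[Section 5]{kwa}, every circle action is such a gauge action, the trivial one included. So a presentation of this kind is informative only when the core is better understood than the algebra. Cuntz's example suggests the question: \emph{which purely infinite simple $C^*$-algebras have a gauge action whose core is simple and finite?}

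The known general answer comes from classification. R\o rdam \cite{ror95} realized all pairs of countable abelian groups as $K$-groups of crossed products of simple finite algebras by corner endomorphisms. By the Kirchberg-Phillips theorem \cite{phillips}, such models exhaust the Kirchberg algebras which satisfy the Universal Coefficient Theorem (UCT). Flows with prescribed KMS states on these algebras are obtained in a similar way in \cite{est}, \cite{neagu}. This route is closed for non-nuclear algebras. Exact purely infinite simple algebras need not absorb $\OO_\infty$ \cite{dykror}, and so $K$-theory does not classify them. The crossed product decompositions of Cuntz-Pimsner algebras in \cite{kumjian}, \cite{ms} need no nuclearity, but they start from a given correspondence, and the core is infinite whenever the coefficient algebra is.

In this article we answer the question for all separable exact algebras.

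\begin{main}
Let $A$ be a unital separable exact purely infinite simple $C^*$-algebra and let $0<\lambda<1$. There is a circle action $\gamma$ on $A$ such that
\begin{itemize}
\item[i)] the core $A^\gamma$ is simple and has a unique tracial state $\tau$;
\item[ii)] there is an isometry $v\in A$ with $\gamma_z(v)=zv$ and $\tau(vv^*)=\lambda$.
\end{itemize}
Hence $A$ is the crossed product of $A^\gamma$ by the corner endomorphism $a\mapsto vav^*$, which scales $\tau$ by $\lambda$.
\end{main}

An abstractly given $A$ has no visible outer symmetries, and it cannot lie in a finite core. The proof therefore builds a larger algebra with a suitable circle action, and then shows that this algebra is isomorphic to $A$. It rests on two observations.
\begin{itemize}
\item[1)] $A$ has a split extension $B$ by a nuclear ideal which acts on a graded module with a finite partition function. The grading of $B$ is trivial on the quotient $A$, and the splitting does not respect it.
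\item[2)] The Toeplitz algebra $T$ of a correspondence over $B$ made of shifted copies of this module has a simple core. Traces on the core give superharmonic functions of a random walk on $\Z$, so the trace is unique when the walk is recurrent.
\end{itemize}

We proceed as follows. Section \ref{s1} collects facts on Hilbert modules over the CAR algebra, Toeplitz algebras and ultrapowers. In Section \ref{s2} we introduce \emph{negligible inclusions}, which are those that embeddings into purely infinite simple ultrapowers cannot detect. Propositions \ref{negl1} and \ref{negl2} show that inclusions of the types $A\subset B$ and $B\subset T$ are negligible. The tools there come from the work of Kirchberg and Phillips \cite{kp}, \cite{phillips}. The additional point is to move the difference of two non-nuclear homomorphisms into a nuclear summand, where these tools apply.

The extension $B$ is constructed in Section \ref{s3}. It is of Wiener-Hopf type, and it is close in spirit to Kirchberg's theorem that separable exact algebras are subquotients of the CAR algebra \cite{kir}. Section \ref{s4} deals with $T$. Our correspondence is a variant of the one used by Kumjian \cite{kumjian} to produce purely infinite simple algebras, and the analysis of traces uses the subinvariance method of Laca and Neshveyev \cite{ln}. In Section \ref{s5} we prove the Structure Theorem and draw consequences for Doplicher-Roberts algebras and KMS states.

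\begin{notation}
Homomorphisms are $^*$-homomorphisms and need not be unital. The symbol $\otimes$ between $C^*$-algebras denotes the minimal tensor product. For an action $\gamma$ of $S^1$ on $C$ we put $C^{(k)}=\{x\in C:\gamma_z(x)=z^kx\}$ and $C^\gamma=C^{(0)}$. Elements of $C^{(k)}$ are called homogeneous of degree $k$. We denote by $Q$ the CAR algebra, viewed as the core of $\OO_2=C^*(s_1,s_2)$, and by $\tr$ its tracial state. We fix an isomorphism $Q\otimes Q\cong Q$.
\end{notation}

\section{Preliminaries on Hilbert modules and ultrapowers}\label{s1}

\subsection{Hilbert $Q$-modules}
All Hilbert $Q$-modules below are countably generated. Such a module $F$ is a direct sum of modules $qQ$, where $q\in Q$ is a projection. Thus it has a \emph{basis}: an orthogonal family $(\xi_i)$ such that each $\langle\xi_i,\xi_i\rangle$ is a projection and $\sum_i\Theta_{\xi_i,\xi_i}=1$ strictly. The formula $\Tr(x)=\sum_i\tr\langle\xi_i,x\xi_i\rangle$ defines a trace on $\LL(F)_+$, which may be computed from any family with $\sum_i\Theta_{\xi_i,\xi_i}=1$. We put $\dim F=\Tr(1)$.

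The following facts come from comparison of projections in $Q\otimes\KK$ and from the uniqueness of $\tr$. Every positive real number is a dimension. If $\dim F>r$ for an integer $r$, then $F$ contains $r$ \emph{orthonormal} vectors, that is, $\langle\eta_i,\eta_j\rangle=\delta_{ij}1$. Dimension is multiplicative for exterior tensor products. If $\iota:Q\to\LL(G)$ is a homomorphism, then
\begin{equation}\label{dimmult}
\dim(F\otimes_\iota G)=\dim F\cdot\dim\iota(1)G .
\end{equation}

\subsection{Toeplitz algebras}\label{toeplitz}
Let $B$ be a separable unital $C^*$-algebra, let $\iota:Q\to B$ be a non-zero homomorphism, and let $E$ be a Hilbert $Q$-module with a faithful unital left action of $B$. Then $X=E\otimes_\iota B$ is a $C^*$-correspondence over $B$.

\begin{definition}
An \emph{$E$-family} for a homomorphism $\varphi:B\to C$ is a linear map $E\ni\xi\mapsto S_\xi\in C$ such that
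$$
S_\xi^*S_\eta=\varphi(\iota\langle\xi,\eta\rangle),\qquad \varphi(b)S_\xi=S_{b\xi},\qquad \xi,\eta\in E,\ b\in B.
$$
\end{definition}

The formula $t(\xi\otimes b)=S_\xi\varphi(b)$ identifies $E$-families with representations of $X$. So the Toeplitz algebra $T$ of $X$ is generated by a unital copy of $B$ and a universal $E$-family $S$. Its Fock representation is faithful \cite{pimsner}, and $T$ is exact when $B$ is \cite{ds}. Compression to the vacuum summand is a conditional expectation $\Omega:T\to B$, which vanishes on $S_\xi T$ and on $TS_\xi^*$.

If $R$ and $S$ are $E$-families for the same $\varphi$, then
$$
\Gamma_{R,S}:\KK(E)\to C,\qquad \Gamma_{R,S}(\Theta_{\xi,\eta})=R_\xi S_\eta^*,
$$
is a well defined contraction. Indeed, the norm of $\sum_i x_iy_i^*$ equals the norm of $(x_i^*x_j)^{1/2}(y_i^*y_j)^{1/2}$, and the same formula holds in $\KK(E)$. The map $\Gamma_{R,S}$ is a $B$-bimodule map, and
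\begin{equation}\label{gamma}
\Gamma_{R,S}(k)S_\xi=R_{k\xi},\qquad \Gamma_{R,S}(k)^*=\Gamma_{S,R}(k^*).
\end{equation}

Nuclearity of maps on $T$ can be tested on $B$.

\begin{lemma}\label{nuclear}
Let $\chi:T\to D$ be a homomorphism into a unital $C^*$-algebra, and let $h\in D$ be a positive contraction commuting with $\chi(T)$. If the map $y\mapsto h\chi(y)$ is nuclear on $B$, then it is nuclear on $T$.
\end{lemma}
\begin{proof}
A completely positive contraction $\rho:N\to D$ is nuclear if and only if, for every unital $C^*$-algebra $C$, the map $\rho\odot\id:N\odot C\to D\otimes_{\max}C$ is continuous for the minimal norm \cite[Cor. 3.8.8]{bo}. Represent $D\otimes_{\max}C$ faithfully on a Hilbert space $H$, and let $H_0$ be the closure of $h^{1/2}\chi(1)H$. This subspace reduces $\chi(T)$ and $C$. By assumption, the vectors of $h^{1/2}\chi(1)H$ define min-continuous positive functionals on $B\odot C$. So we get a representation of $B\otimes C$ on $H_0$.

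Together with the operators $\chi(S_\xi)$, it gives a representation of the correspondence $X\otimes C$ over $B\otimes C$. Comparing Fock representations, one sees that the Toeplitz algebra of $X\otimes C$ is $T\otimes C$. Thus the representation of $T\odot C$ on $H_0$ is min-continuous, and so is the map $y\otimes c\mapsto h\chi(y)c$.
\end{proof}

\subsection{Homomorphisms into ultrapowers}
Fix a free ultrafilter $\UU$ on the natural numbers. From now on $D$ denotes an ultrapower $C_\UU$ of a unital purely infinite simple $C^*$-algebra $C$. It is again purely infinite and simple \cite[Prop. 6.2.6]{rorbook}.

We use the following standard property, called \emph{saturation}, see \cite{farah}. Consider countably many equations in countably many unknowns, each ranging over a ball of $D$. Suppose the equations are given by $^*$-polynomials with coefficients in $D$, or by uniform limits of such. If every finite subsystem has arbitrarily good approximate solutions, then the system has a solution.

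Let $N$ be a separable unital $C^*$-algebra. For homomorphisms $\varphi,\psi$ from $N$ into matrix algebras over $D$, we write $\varphi\cong\psi$ if $\psi=w\varphi(\cdot)w^*$ for a matrix $w$ with $w^*w=\varphi(1)$. For unital homomorphisms into $D$ this is unitary equivalence. The next lemma is due to Kirchberg.

\begin{lemma}[cf. Prop. 1.7 of \cite{kp}]\label{dom}
Let $\varphi:N\to D$ be an injective homomorphism and let $\rho:N\to M_m(D)$ be a nuclear completely positive map. There is a row $x=\varphi(1)x\in M_{1,m}(D)$ such that $x^*\varphi(b)x=\rho(b)$ for all $b\in N$.

If $\rho=h\psi(\cdot)$, where $\psi$ is a homomorphism and $h\geq0$ commutes with $\psi(N)$, then $\varphi(b)x=x\psi(b)$. If $\rho$ itself is a homomorphism, then $\varphi\cong\rho\oplus\rho'$ for some homomorphism $\rho'$.
\end{lemma}
\begin{proof}
Let $\sigma:N\to M_n$ be unital and completely positive, and extend $\sigma\circ\varphi^{-1}$ to the corner $\varphi(1)D\varphi(1)$. Choose $t_1,\dots,t_n\in\varphi(1)D$ with $t_i^*t_j=\delta_{ij}1$. By \cite[Lem. 1.5]{kp}, the corner contains an element $s$ such that $s^*\varphi(b)s$ is arbitrarily close to $\sum_{i,j}t_i\sigma(b)_{ij}t_j^*$ on a given finite set. So the row $r=(st_1,\dots,st_n)$ satisfies $r^*\varphi(b)r\approx\sigma(b)$.

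Every completely positive map $M_n\to M_m(D)$ has the form $a\mapsto V^*(a\otimes1_l)V$ for a matrix $V$ over $D$. Applying the above to $\sigma\otimes1_l$, we get approximate solutions $x=rV$, with $\|x\|^2\approx\|\rho(1)\|$. Saturation gives an exact solution. The last two statements follow by expanding $(\varphi(b)x-x\psi(b))^*(\varphi(b)x-x\psi(b))$.
\end{proof}

\begin{corollary}\label{absorb}
If $\varphi:N\to D$ is an injective homomorphism and $\chi:N\to D$ is a nuclear homomorphism with $\chi\cong\chi\oplus\chi$, then $\varphi\oplus\chi\cong\varphi$.
\end{corollary}
\begin{proof}
We have $\varphi\cong\chi\oplus\chi'\cong\chi\oplus\chi\oplus\chi'\cong\chi\oplus\varphi$.
\end{proof}

Every separable unital exact algebra embeds unitally into $\OO_2$ \cite{kp}, and $\OO_2$ embeds into $D$. So if $N$ is exact, there is an injective homomorphism $\widetilde\theta:N\otimes\OO_2\to D$ which factors through $\OO_2$. We call $\theta=\widetilde\theta(\,\cdot\otimes1)$ a \emph{standard embedding} of $N$. It is nuclear and $\theta\cong\theta\oplus\theta$. By Lemma \ref{dom},
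\begin{equation}\label{test}
\text{a map }N\to D\text{ is nuclear}\iff\text{it equals }y^*\theta(\cdot)y\text{ for some }y\in D .
\end{equation}
Thus nuclearity of a map may be required in a saturation argument, at the cost of one more bounded unknown.

The following lemma moves the difference of two homomorphisms into another direct summand.

\begin{lemma}[Exchange lemma]\label{exchange}
Let $\varphi,\psi,\theta:N\to D$ be homomorphisms, with $\varphi$ and $\psi$ unital. Suppose that $x=\theta(1)x\in D$ is a contraction such that
$$
\theta(b)x=x\varphi(b),\qquad (1-x^*x)(\psi(b)-\varphi(b))=0,\qquad b\in N.
$$
Then $\chi(b)=\theta(b)+x(\psi(b)-\varphi(b))x^*$ is a homomorphism, and $\psi\oplus\theta\cong\varphi\oplus\chi$.
\end{lemma}
\begin{proof}
The matrix
$$
U=\begin{pmatrix}(1-x^*x)^{1/2}&x^*\\-x&(\theta(1)-xx^*)^{1/2}\end{pmatrix}
$$
is a unitary in the corner of $M_2(D)$ given by $1\oplus\theta(1)$, and it commutes with $\varphi\oplus\theta$. The element $d=\psi(b)-\varphi(b)$ is annihilated by $1-x^*x$ on both sides, so $U^*(d\oplus0)U=0\oplus xdx^*$. Hence $U^*(\psi\oplus\theta)U=\varphi\oplus\chi$.
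\end{proof}

\section{Negligible inclusions}\label{s2}

\begin{definition}
A unital inclusion $A\subset B$ of separable $C^*$-algebras is \emph{negligible} if the following hold for every ultrapower $D$ as above.
\begin{itemize}
\item[(E)] Every unital embedding $A\to D$ extends to an embedding $B\to D$.
\item[(U)] Any two unital embeddings $B\to D$ which agree on $A$ are unitarily equivalent.
\end{itemize}
\end{definition}

If $A\subset B$ and $B\subset T$ are negligible, then so is $A\subset T$. For (U), first conjugate one of the two embeddings of $T$ so that they agree on $B$.

\begin{proposition}\label{iso}
If $A\subset T$ is negligible and both algebras are purely infinite and simple, then $A\cong T$.
\end{proposition}
\begin{proof}
By (E), there is an embedding $\rho:T\to A_\UU\subset T_\UU$ which is the identity on $A$. By (U), there is a unitary $u\in T_\UU$ with $\rho(y)=u^*yu$ for $y\in T$. Thus $u$ commutes with $A$ and $u^*Tu\subset A_\UU$. Lifting $u$, we find unitaries $u_n\in T$ such that $\|[u_n,a]\|\to0$ for $a\in A$ and $\operatorname{dist}(u_n^*yu_n,A)\to0$ for $y\in T$. Elliott's one-sided intertwining \cite[Prop. 2.3.5]{rorbook} states that these two conditions imply $A\cong T$.
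\end{proof}

\subsection{Split extensions}

\begin{proposition}\label{negl1}
Let $M$ and $Y$ be separable unital nuclear $C^*$-algebras, where $Y$ contains $\OO_2$ unitally, and put $Z=\bigotimes_{m=1}^\infty Y$. Let $J$ be an ideal in $M$, and let $A\subset M$ be a unital subalgebra with $A\cap J=\{0\}$. Then the inclusion of $A=A\otimes1$ into
$$
B=A\otimes1+J\otimes Z\subset M\otimes Z
$$
is negligible.
\end{proposition}
\begin{proof}
The algebra $B$ is exact. Let $\theta=\widetilde\theta(\,\cdot\otimes1)$ be a standard embedding of $B$, and let $r:B\to A$ be the retraction with kernel $J\otimes Z$.

If $\varphi_0:A\to D$ is a unital embedding, then $(\varphi_0\circ r)\oplus\theta$ is an embedding of $B$. Its restriction to $A$ is equivalent to $\varphi_0$ by Corollary \ref{absorb}. Conjugating by the corresponding partial isometry proves (E).

For (U) it suffices to show that every unital embedding $\varphi:B\to D$ satisfies
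\begin{equation}\label{normalform}
\varphi\cong(\varphi\circ r)\oplus\theta,
\end{equation}
since the right hand side depends only on $\varphi|_A$. We claim that there is a contraction $x=\theta(1)x\in D$ such that
\begin{itemize}
\item[a)] $\theta(b)x=x\varphi(b)$ for $b\in B$;
\item[b)] $x^*x\varphi(b)=\varphi(b)$ for $b\in J\otimes Z$;
\item[c)] $xx^*$ commutes with $\widetilde\theta(1\otimes u)$ for every unitary $u\in\OO_2$.
\end{itemize}

By saturation we need only approximate solutions. Shift the tensor factors of $Z$ beyond the $n$-th by one place, and put $\OO_2\subset Y$ in the free place. This gives a unital homomorphism $\kappa:B\otimes\OO_2\to M\otimes Z$. For large $n$ we have $\kappa(b\otimes1)\approx b$ on a given finite set. Next, take $e$ far out in an approximate unit of $J\otimes Z$ which is quasicentral in $M\otimes Z$. The map $w\mapsto\varphi(e\kappa(w)e)$ factors through the nuclear algebra $J\otimes Z$. By Lemma \ref{dom} there is $x=\theta(1)x$ with
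$$
x^*\widetilde\theta(w)x=\varphi(e\kappa(w)e),\qquad w\in B\otimes\OO_2.
$$
Then $x^*x=\varphi(e^2)$ and $\|\theta(b)x-x\varphi(b)\|=\|\kappa(b\otimes1)e-eb\|$. So a) and b) hold approximately. For c), put $y=\widetilde\theta(1\otimes u)x$ and $u'=\kappa(1\otimes u)$. The Gram matrix $g$ of the row $(y,x)$ is the image under $\varphi$ of the Gram matrix of $(u'e,e)$. Hence
$$
\|yy^*-xx^*\|=\|g^{1/2}\operatorname{diag}(1,-1)g^{1/2}\|=\|u'e^2u'^*-e^2\|,
$$
which is small. This proves the claim.

By a) and b), Lemma \ref{exchange} applies to $\psi=\varphi\circ r$. It gives $(\varphi\circ r)\oplus\theta\cong\varphi\oplus\chi$, where
$$
\chi(b)=xx^*\theta(r(b))+(\theta(1)-xx^*)\theta(b).
$$
Since $xx^*$ commutes with $\theta(B)$, the homomorphism $\chi$ is a sum of two nuclear maps. By c), its range commutes with $\widetilde\theta(1\otimes\OO_2)$, and $\chi(1)=\theta(1)$. Thus $\chi\cong\chi\oplus\chi$, and \eqref{normalform} follows from Corollary \ref{absorb}.
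\end{proof}

\subsection{Toeplitz extensions}

\begin{proposition}\label{negl2}
Let $B$, $\iota$, $E$ and $T$ be as in Subsection \ref{toeplitz}. Suppose that $B$ is exact, that no non-zero element of $B$ acts on $E$ as an element of $\KK(E)$, and that $T$ is simple. Then $B\subset T$ is negligible.
\end{proposition}
\begin{proof}
Let $\varphi:B\to D$ be a unital embedding and let $(\xi_i)$ be a dense sequence in $E$. For each $m$, the map $b\mapsto\big(\varphi(\iota\langle\xi_i,b\xi_j\rangle)\big)_{i,j\leq m}$ is nuclear, as it factors through $M_m(Q)$. By Lemma \ref{dom} and saturation, there are $R_i\in D$ with
$$
R_i^*\varphi(b)R_j=\varphi(\iota\langle\xi_i,b\xi_j\rangle)\qquad\text{for all }i,j\text{ and }b\in B.
$$
These relations imply that $\xi_i\mapsto R_i$ extends to an $E$-family for $\varphi$. The resulting homomorphism $T\to D$ is injective because $T$ is simple. This proves (E).

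We prove (U) in five steps. Let $\varphi,\psi:T\to D$ be unital homomorphisms which agree on $B$, and let $\theta$ be a standard embedding of $T$.

\smallskip
\emph{Step 1. We may assume that $\varphi(S_\xi)^*\psi(S_\eta)=0$ for all $\xi,\eta\in E$.}

By Corollary \ref{absorb} we may replace $\varphi$ and $\psi$ by $\varphi'=\varphi\oplus\theta$ and $\psi'=\psi\oplus\theta$. These are unital maps into a corner of $M_2(D)$ which is isomorphic to $D$. The space $K=\clsp\{S_\xi S_\eta^*\}$ is an ideal in $N=B+K\subset T$. We have $B\cap K=\{0\}$, because an element of $B\cap K$ acts compactly on $E$. So there is a retraction $r:N\to B$ with kernel $K$.

The argument for (E), applied to the embedding $0\oplus\theta$ of $N$, gives a linear map $R=(0\oplus\theta(1))R$ on $E$ such that
$$
R_\xi^*(0\oplus\theta(y))R_\eta=\varphi'(\iota\langle\xi,r(y)\eta\rangle),\qquad y\in N.
$$
It follows that $\varphi'(y)R_\eta=\psi'(y)R_\eta=R_{r(y)\eta}$ for $y\in N$. Hence $R$ is an $E$-family for $\varphi'|_B$, and it is orthogonal to both $\varphi'(S)$ and $\psi'(S)$. It suffices to compare each of $\varphi'$ and $\psi'$ with the homomorphism defined by $R$.

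\smallskip
In the rest of the proof we write $S_\xi$ for $\varphi(S_\xi)$ and $R_\xi$ for $\psi(S_\xi)$, and we denote by $B'$ the commutant of $\varphi(B)$ in $D$. The letter $e$ denotes a positive contraction of finite rank, far out in an approximate unit of $\KK(E)$ which is quasicentral for $B$. For self-adjoint $c\in B'$, the map $e^{ic}S$ is an $E$-family for $\varphi|_B$. We denote by $\varphi_c:T\to D$ the corresponding homomorphism.

\smallskip
\emph{Step 2. We have $\psi=\varphi_c$ for some self-adjoint $c\in B'$.}

By \eqref{gamma}, the elements $\Gamma_{R,S}(e)$ are approximate solutions of
$$
w\in B',\qquad wS_\xi=R_\xi,\qquad w^*R_\xi=S_\xi,\qquad wR_\xi=0=w^*S_\xi .
$$
Take an exact solution $w$ and put $ic=\frac\pi2(w-w^*)$. Then $e^{ic}S_\xi=R_\xi$.

\smallskip
\emph{Step 3. For every self-adjoint $c\in B'$ there is a self-adjoint $c'\in B'$ such that $\|c'\|\leq\|c\|$, $c'S_\xi=S_\xi c$ for all $\xi$, and the map $b\mapsto c'\varphi(b)c'$ is nuclear on $B$.}

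Write $c=\|c\|\operatorname{Re}u$ with a unitary $u\in B'$. Then $Su$ is an $E$-family. The element $c'=\|c\|\operatorname{Re}\Gamma_{Su,S}(e)$ almost commutes with $\varphi(B)$, and $c'S_\xi=S_{e\xi}c$ by \eqref{gamma}. Moreover, $c'$ is a finite sum $\sum_iS_{\eta_i}y_i$ with $y_i\in D$. So the map
$$
b\mapsto c'\varphi(b)c'=\sum_{i,j}y_i^*\varphi(\iota\langle\eta_i,b\eta_j\rangle)y_j
$$
is nuclear. Saturation and \eqref{test} finish this step.

Note that $e^{-ic}(e^{ic}S_\xi)e^{ic}=e^{ic'}S_\xi$, and so $\varphi_c\cong\varphi_{c'}$. Starting from the element $c_0=c$ of Step 2 and iterating, we get $c_1,c_2,\dots$ with $c_{k+1}S_\xi=S_\xi c_k$ and $\varphi_{c_k}\cong\psi$ for all $k$.

\smallskip
\emph{Step 4. There are a self-adjoint $d\in B'$ and a positive contraction $h$ commuting with $\varphi(T)$ such that $\varphi_d\cong\psi$, $hd=d$, and $h\varphi(\cdot)$ is nuclear on $B$.}

Again it suffices to find approximate solutions. Let $\varepsilon>0$. Put $w_k=\varepsilon^{-1}(1+\varepsilon)^{-|k-n|}$, where $n\geq1$ is so large that $w_1\|c\|^2\leq\varepsilon$. Define
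$$
a=\sum_{k\geq1}w_kc_k^2,\qquad a'=\sum_{k\geq0}w_{k+1}c_k^2,\qquad h=1-(1+a)^{-1},\qquad d=c_n .
$$
Then $aS_\xi=S_\xi a'$ and
$$
(1+\varepsilon)^{-1}(1+a)\leq1+a'\leq(1+\varepsilon)(1+a).
$$
Taking inverses, we get $\|(1+a)^{-1}-(1+a')^{-1}\|\leq\varepsilon$. Hence $\|[h,S_\xi]\|\leq\varepsilon\|\xi\|$, and clearly $h\in B'$. Since $a\geq\varepsilon^{-1}d^2$, we also have
$$
\|(1-h)d\|^2\leq\|d(1+a)^{-1}d\|\leq\|d(1+\varepsilon^{-1}d^2)^{-1}d\|\leq\varepsilon .
$$
Finally, the map
$$
b\mapsto h\varphi(b)=(1+a)^{-1/2}\Big(\sum_{k\geq1}w_kc_k\varphi(b)c_k\Big)(1+a)^{-1/2}
$$
is nuclear on $B$. Now apply saturation. The unknowns are $d$, $h$, a unitary conjugating $\varphi_d$ to $\psi$, and the element $y$ of \eqref{test}.

\smallskip
\emph{Step 5. We have $\varphi_d\cong\varphi$.}

By Lemma \ref{nuclear}, the map $h\varphi(\cdot)$ is nuclear on $T$. Lemma \ref{dom} gives $x=\theta(1)x$ with $x^*x=h$ and $\theta(y)x=x\varphi(y)$ for $y\in T$. For $t\in[0,1]$, the element $h$ commutes with $\varphi_{td}(T)$, and $(1-h)e^{itd}=1-h$. Hence $(1-h)(\varphi_{td}(y)-\varphi(y))=0$ for all $y\in T$. By Lemma \ref{exchange},
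$$
\varphi_{td}\oplus\theta\cong\varphi\oplus\chi_t,\qquad \chi_t=\theta+x(\varphi_{td}-\varphi)x^* .
$$
The path $\chi_t$ is pointwise continuous, $\chi_0=\theta$, and $\chi_t|_B=\theta|_B$. By Lemma \ref{nuclear} every $\chi_t$ is nuclear.

Take a fine partition $0=t_0<\dots<t_m=1$ and put $\sigma=\chi_{t_1}\oplus\dots\oplus\chi_{t_{m-1}}$. Then $\chi_0\oplus\sigma$ is close to $\sigma\oplus\chi_1$ on a given finite set. By Lemma \ref{dom} we have $\theta\cong\sigma\oplus\sigma'$ for some $\sigma'$. Adding $\sigma'$, we see that $\chi_0\oplus\theta$ and $\chi_1\oplus\theta$ are approximately equivalent. By saturation they are equivalent. Corollary \ref{absorb} now gives
\[
\varphi_d\cong\varphi_d\oplus\theta\oplus\theta\cong\varphi\oplus\chi_1\oplus\theta\cong\varphi\oplus\theta\oplus\theta\cong\varphi .\qedhere
\]
\end{proof}

\section{A graded extension of an exact algebra}\label{s3}

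For the rest of the paper, $A$ and $\lambda$ are as in the Structure Theorem, and $A$ is viewed as a unital subalgebra of $\OO_2$. The construction depends on a positive integer $L$, which is fixed in \eqref{choiceL} below.

\subsection{The algebra $M$}
Let $F_n$ be the $n$-th spectral subspace of the usual gauge action on $\OO_2$. It is a Hilbert $Q$-module with $\langle x,y\rangle=x^*y$. For $n\geq0$, the words of length $n$ in $s_1,s_2$ form a basis. For $n<0$, the single vector $(s_1^*)^{|n|}$ is a basis. So $\dim F_n=2^n$ for all $n\in\Z$.

The algebra $\OO_2$ acts on $F=\bigoplus_{n\in\Z}F_n$ by left multiplication. Let $P_n\in\KK(F)$ be the projection onto $F_n$, and put
$$
P_+=\sum_{n>0}P_n,\qquad P_-=\sum_{n<0}P_n .
$$
The commutators $[P_+,s_j]=P_1s_j$ belong to $\KK(F)$. Hence
$$
M=\OO_2+P_+\OO_2+\KK(F)
$$
is a $C^*$-algebra, and $J=P_+\OO_2+\KK(F)$ is an ideal in it. The algebra $M$ is nuclear, since $M/\KK(F)$ is a quotient of $\OO_2\oplus\OO_2$. As $P_-\notin\KK(F)$, we have $1\notin J$. Therefore $A\cap J=\{0\}$.

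We grade $F$ by giving $F_n$ the degree $L\max(n,0)$. Let $u_z$, $z\in S^1$, be the corresponding unitaries. Then
\begin{equation}\label{modJ}
u_zs_ju_z^*=s_j+(z^L-1)P_+s_j .
\end{equation}
So $\Ad u_z$ is a circle action on $M$ which preserves $J$ and is trivial on $M/J$. It fixes $Q\subset\OO_2$ and the projections $P_n$ and $P_\pm$.

\subsection{The algebra $B$}
Represent $\OO_2$ on $\ell^2=\ell^2(\{1,2,\dots\})$ by $s_1\delta_m=\delta_{2m}$ and $s_2\delta_m=\delta_{2m-1}$. Put $Y=\OO_2+\KK(\ell^2)$, and give $\delta_m$ the degree $\lceil\log_2m\rceil$. Both isometries raise the degree by one, except that $s_2\delta_1=\delta_1$. So this grading implements a circle action on $Y$.

The algebra $Z=\bigotimes_{m\geq1}Y$ acts faithfully on $H=\bigotimes_{m\geq1}(\ell^2,\delta_1)$. We grade $H$ by multiplying the degree in the $m$-th factor by $mL$ and adding up. Let
$$
G=F\otimes H=\bigoplus_{k\geq0}G_k
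$$
be the Hilbert $Q$-module with the total grading, and let $\gamma$ be the circle action on $M\otimes Z\subset\LL(G)$ which this grading implements. By \eqref{modJ}, the algebra
$$
B=A\otimes1+J\otimes Z
$$
is $\gamma$-invariant. It is separable, unital and exact, and $A\subset B$ is negligible by Proposition \ref{negl1}.

Counting dimensions, we get
$$
\sum_{k\geq0}t^k\dim G_k=\Big(2+\frac{2t^L}{1-2t^L}\Big)\prod_{m\geq1}\Big(1+\frac{t^{mL}}{1-2t^{mL}}\Big),\qquad 2|t|^L<1 .
$$
In particular $\dim G_0=\sum_{n\leq0}2^n=2$ is finite. At $t=\lambda$ the right hand side tends to $2$ as $L\to\infty$. We fix $L$ so that
\begin{equation}\label{choiceL}
2\lambda^L<1\qquad\text{and}\qquad\sum_{k\geq1}\lambda^k\dim G_k<\lambda^{-1}-1 .
\end{equation}

\begin{proposition}\label{iota}
There is a homomorphism $\iota:Q\to B^\gamma$ such that the projection $p=\iota(1)$ is full in $B^\gamma$, $p\geq(1-P_-)\otimes1$, and $[p]=0$ in $K_0(B)$.
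\end{proposition}
\begin{proof}
We work in the unital invariant subalgebra $B_1=A+J$ of $B$, which contains $P_-=1-P_+-P_0$. The corner $P_-B_1P_-$ is fixed pointwise by $\gamma$. It is an extension of $A$ by $I=\KK(P_-F)$. The algebra $I$ is isomorphic to a hereditary subalgebra of $Q\otimes\KK$. So it is AF, and each of its projections is the sum of two equivalent orthogonal projections.

Choose a non-zero homomorphism $\OO_2\to A$ and restrict it to $Q=\bigotimes M_2$. We lift this restriction to a homomorphism $\iota_-:Q\to P_-B_1P_-$. The preimage $C$ of the copy of $Q$ is AF, because an extension of an AF-algebra by an AF-algebra is AF \cite{brown}. Hence projections and matrix units lift to $C$ and to its corners. Start by lifting the unit of $Q$. Suppose that $M_{2^n}\subset Q$ has been lifted, and let $f$ be the lift of its first diagonal matrix unit. Lift the next tensor factor $M_2$ to matrix units $f_{ij}\in fCf$. The projection $f-f_{11}-f_{22}$ lies in $I$, so it is the unit of a system of $2\times2$ matrix units in $I$. Adding these to the $f_{ij}$, we extend the lift to $M_{2^{n+1}}$. Induction yields $\iota_-$.

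Put $\iota(a)=\iota_-(a)+a(1-P_-)$ for $a\in Q\subset\OO_2$. The second summand lies in $J$ and is fixed by $\gamma$. The ideal of $B_1^\gamma$ generated by $p$ contains $1-P_-$, and hence $P_0$. Since $\KK((P_-+P_0)F)\subset B_1^\gamma$ is simple, this ideal contains $I$. As $A$ is simple and $\iota_-(1)\notin I$, it also contains $P_-$. Thus $p$ is full.

Each inclusion $J\otimes Y^{\otimes n}\subset J\otimes Y^{\otimes(n+1)}$ factors through $J\otimes Y^{\otimes n}\otimes\OO_2$, so $K_0(J\otimes Z)=0$. Therefore the quotient map $K_0(B)\to K_0(A)$ is injective. The image of $p$ in $A$ is the unit of a copy of $\OO_2$, and so $[p]=0$.
\end{proof}

\section{The Toeplitz algebra $T$ and its core}\label{s4}

\subsection{Construction of $T$}
Put
$$
\Lambda=\sum_k\lambda^k\dim pG_k,\qquad \nu_k=\Lambda^{-1}\lambda^k\dim pG_k .
$$
By \eqref{choiceL}, $\nu$ is a probability distribution with a finite first moment. Since $\dim pG_0\geq\dim F_0=1$, \eqref{choiceL} also gives $\nu_0>\lambda$.

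Choose a probability distribution $\rho$ on $\Z$ with a finite first moment such that
$$
\rho_j>0\ \text{ for all }j,\qquad \rho_1\nu_0>\lambda,\qquad \sum_jj\rho_j=-\sum_kk\nu_k .
$$
To do so, put a mass from the interval $(\lambda/\nu_0,1)$ at the point $1$, and spread the rest over all of $\Z$ with the required mean. Let $W_j$ be a Hilbert $Q$-module of dimension $\lambda^{-j}\rho_j/\Lambda$. Define
$$
E=\bigoplus_{j\in\Z}E^{[j]},\qquad E^{[j]}=G\otimes W_j,\qquad E^{[j]}_k=G_{k-j}\otimes W_j,\qquad E_k=\bigoplus_{j}E^{[j]}_k .
$$
We say that the vectors of $E_k^{[j]}$ have \emph{label} $j$ and \emph{degree} $k$. The algebra $B$ acts on $E$ through $G$ and preserves labels. It acts faithfully on each of the infinitely many summands, so no non-zero element of $B$ acts compactly.

By construction, with $c_0=\Lambda^{-1}\sum_k\lambda^k\dim G_k$, we have
\begin{equation}\label{mass}
\sum_k\lambda^k\dim pE^{[j]}_k=\rho_j,\qquad \sum_k\lambda^k\dim E^{[j]}_k=c_0\rho_j .
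\end{equation}
Moreover,
\begin{equation}\label{walk}
\mu_k:=\lambda^k\dim pE_k=(\rho*\nu)_k
\end{equation}
is a probability distribution on $\Z$ with full support and mean zero. Finally,
\begin{equation}\label{big}
\dim pE_1\geq\lambda^{-1}\rho_1\nu_0>1,\qquad \dim pE=\infty,
\end{equation}
where the second statement holds because $p\geq P_+\otimes1$.

Let $T$ be the Toeplitz algebra of $E\otimes_\iota B$. Since $\iota(Q)\subset B^\gamma$, the action $\gamma$ extends to $T$ by
$$
\gamma_z(S_\xi)=z^kS_\xi,\qquad\xi\in E_k .
$$
This is not the usual gauge action of a Toeplitz algebra. By a \emph{monomial of type $(m,m')$} we mean an element
$$
S_{\zeta_1}\cdots S_{\zeta_m}\,b\,S_{\eta_{m'}}^*\cdots S_{\eta_1}^*,
$$
where $b\in B$ is homogeneous and each of the vectors has a label and a degree. Monomials span a dense subspace of $T$, and those of degree $k$ span a dense subspace of $T^{(k)}$.

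\subsection{Simplicity of the core}

\begin{proposition}\label{simple}
The algebra $T$ is purely infinite and simple, and $T^\gamma$ is simple.
\end{proposition}
\begin{proof}
For every $x\in T$ we have
\begin{equation}\label{fresh}
\lim_{|j|\to\infty}\ \sup_{\xi\in E^{[j]},\,\|\xi\|\leq1}\big\|S_\xi^*xS_\xi-\iota\langle\xi,\Omega(x)\xi\rangle\big\|=0 .
\end{equation}
Indeed, for a monomial the difference vanishes as soon as $j$ is not one of its labels.

Let $x\in T$ be positive and non-zero. Since the Fock representation is faithful, there is a monomial $y$ with $b=\Omega(y^*xy)\neq0$. Choose a homogeneous vector $g\in G$ of norm one with $\delta=\|\langle g,bg\rangle\|>0$. Choose $w_j\in W_j$ of norm one, and put $\xi_j=g\otimes w_j$. Then $a_j=\langle\xi_j,b\xi_j\rangle\in Q$ has norm $\delta$. So there is a non-zero projection $q_j\in Q$ with $q_ja_jq_j\geq\frac\delta2q_j$. By \eqref{fresh}, for large $|j|$ the element $\iota(q_j)S_{\xi_j}^*y^*xyS_{\xi_j}\iota(q_j)$ is invertible in $\iota(q_j)T\iota(q_j)$. Multiplying $yS_{\xi_j}$ by its inverse square root, we obtain $y_j\in T$ with
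\begin{equation}\label{reach}
y_j^*xy_j=\iota(q_j).
\end{equation}
If $x\in T^\gamma$, then $y_j$ is homogeneous of degree $j+l_0$, where $l_0$ does not depend on $j$.

As $p$ is full, $1$ is subequivalent to $p\otimes1_r$ for some $r$. By \eqref{dimmult} and \eqref{big}, the module $\iota(q_j)E$ has infinite dimension. So it contains orthonormal vectors $\eta_1,\dots,\eta_r$, and $S_{\eta_i}^*\iota(q_j)S_{\eta_l}=\delta_{il}p$. Together with \eqref{reach}, this gives $z\in T$ with $z^*xz=1$. Hence $T$ is purely infinite and simple.

Now let $I$ be a non-zero ideal in $T^\gamma$. By \eqref{reach}, for all large $|l|$ the ideal $\clsp\,T^{(-l)}IT^{(l)}$ of $T^\gamma$ contains a non-zero element of $\iota(Q)$. It therefore contains $p$, and so it equals $T^\gamma$. Applying this also to the ideal $T^\gamma$ itself, we get for large $l$
\[
I\supset\clsp\,T^{(l)}T^{(-l)}IT^{(l)}T^{(-l)}=\clsp\,T^{(l)}T^{(-l)}=T^\gamma .\qedhere
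\]
\end{proof}

\subsection{Traces on the core}

\begin{proposition}\label{trace}
The algebra $T^\gamma$ has a unique tracial state $\tau$, and
\begin{equation}\label{scaling}
\tau(xy)=\lambda^k\tau(yx),\qquad x\in T^{(k)},\ y\in T^{(-k)} .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Existence.} Let $E^{\otimes n}$ be the $n$-th interior tensor power over $Q$, where $Q$ acts on the left through $\iota$. We give it the total grading. By \eqref{dimmult} and \eqref{mass},
\begin{equation}\label{words}
\sum_k\lambda^k\dim\big(E^{[j_1]}\otimes\dots\otimes E^{[j_n]}\big)_k=c_0\,\rho_{j_1}\cdots\rho_{j_n} .
\end{equation}
The algebra $T$ acts on $\bigoplus_{n\geq1}E^{\otimes n}$, with $B$ acting on the first factor and $S_\xi$ acting as a creation operator. Let $\Pi_{n,k}$ be the projection onto $(E^{\otimes n})_k$. By \eqref{words},
$$
\omega_n(x)=c_0^{-1}\sum_k\lambda^k\Tr(\Pi_{n,k}x\Pi_{n,k})
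$$
is a state on $T$. Let $x$ be a monomial of type $(m,m')$ and degree $k$, and let $y\in T$. The trace property of $\Tr$ gives $\omega_{n+m-m'}(xy)=\lambda^k\omega_n(yx)$ for $n>m'$. So any weak$^*$ limit point of the averages $\frac1n(\omega_1+\dots+\omega_n)$ restricts to a tracial state on $T^\gamma$ which satisfies \eqref{scaling}.

\smallskip
\emph{Uniqueness.} Let $\sigma$ be a tracial state on $T^\gamma$. Since $T^\gamma$ is simple and $T^{(k)}\neq\{0\}$, there are finitely many $y_i\in T^{(k)}$ with $\sum_iy_iy_i^*=1$. The formula $\sigma_k(x)=\sum_i\sigma(y_i^*xy_i)$ defines a bounded positive trace on $T^\gamma$. We have $\sigma_0=\sigma$, and the trace property of $\sigma$ gives
\begin{equation}\label{induced}
\sigma_k(xy)=\sigma_{k-l}(yx),\qquad x\in T^{(l)},\ y\in T^{(-l)} .
\end{equation}
Put $t_k=\sigma_k(p)$. Then $\sigma_k\circ\iota=t_k\tr$.

Choose a basis $(\xi_i)$ of $E$ such that each $\xi_i$ lies in some $pE^{[j]}_k$ or in some $(1-p)E_k^{[j]}$. Let $k_i$ be the degree of $\xi_i$, and write $S_i=S_{\xi_i}$. The projections $S_iS_i^*$ are mutually orthogonal, and each of them lies under $p$ or under $1-p$. By \eqref{induced},
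\begin{equation}\label{subinv}
t_k\geq\sum_i\sigma_k(pS_iS_i^*)=\sum_{l\in\Z}t_{k-l}\dim pE_l .
\end{equation}
By \eqref{walk}, this says that $f(k)=\lambda^kt_k$ satisfies $f(k)\geq\sum_l\mu_lf(k-l)$. A random walk on $\Z$ with mean zero is recurrent, and a non-negative superharmonic function of an irreducible recurrent walk is constant, see \cite{spitzer}. Hence $t_k=\lambda^{-k}t_0$, and equality holds in \eqref{subinv}.

The projections $e_n=\sum_{i\leq n}S_iS_i^*$ form an approximate unit of the ideal $K^\gamma$ in $B^\gamma+K^\gamma$, where $K=\clsp\{S_\xi S_\eta^*\}$. So $b\mapsto\lim_n\sigma_k(b(1-e_n))$ is a positive trace on $B^\gamma$. By equality in \eqref{subinv}, it vanishes at the full projection $p$, and hence it is zero. Thus $\sigma_k(1-e_n)\to0$, and
$$
\sigma_k(x)=\sum_i\sigma_k(xS_iS_i^*)=\sum_i\sigma_{k-k_i}(S_i^*xS_i),\qquad x\in T^\gamma .
$$
For a word $I=(i_1,\dots,i_n)$, put $S_I=S_{i_1}\cdots S_{i_n}$, $\xi_I=\xi_{i_1}\otimes\dots\otimes\xi_{i_n}$ and $k_I=k_{i_1}+\dots+k_{i_n}$. Iterating the last formula, we get for every $n$
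\begin{equation}\label{expand}
\sigma(x)=\sum_{|I|=n}\sigma_{-k_I}(S_I^*xS_I),\qquad x\in T^\gamma .
\end{equation}

Let $x$ be a monomial of degree zero and type $(m,m')$, and let $n>\max(m,m')$. If $m=m'$, then $S_I^*xS_I=\iota\langle\xi_I,x\xi_I\rangle$. So \eqref{expand} gives
$$
\sigma(x)=t_0\sum_{|I|=n}\lambda^{k_I}\tr\langle\xi_I,x\xi_I\rangle=t_0c_0\,\omega_n(x).
$$
Taking $x=1$, we find $t_0c_0=1$. Hence $\sigma(x)=\omega_n(x)$.

Suppose that $m\neq m'$. Since $B$ preserves labels, $S_I^*xS_I$ vanishes unless the labels $j_1,\dots,j_n$ of $I$ satisfy
\begin{equation}\label{periodic}
j_{m+s}=j_{m'+s}\qquad\text{for }1\leq s\leq n-\max(m,m').
\end{equation}
The term of $I$ in \eqref{expand} has modulus at most $\|x\|\,t_0\lambda^{k_I}\tr\langle\xi_I,\xi_I\rangle$. By \eqref{words}, these bounds add up to $\|x\|\rho_{j_1}\cdots\rho_{j_n}$ over all words with given labels. Condition \eqref{periodic} determines each of the last $n-\max(m,m')$ labels from an earlier one. Therefore
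$$
|\sigma(x)|\leq\|x\|\,(\max_j\rho_j)^{\,n-\max(m,m')} .
$$
Letting $n\to\infty$, we get $\sigma(x)=0$. So $\sigma$ is determined on a dense subspace of $T^\gamma$.
\end{proof}

\section{Structure Theorem and application to Doplicher-Roberts algebras}\label{s5}

\begin{proof}[Proof of the Structure Theorem]
By Proposition \ref{simple}, the algebra $T$ is purely infinite and simple. By Propositions \ref{negl1} and \ref{negl2}, the inclusion $A\subset T$ is negligible. So $A\cong T$ by Proposition \ref{iso}. The action $\gamma$ on $T$ satisfies i) by Propositions \ref{simple} and \ref{trace}. To obtain ii) as well, we pass to a corner of a matrix algebra over $T$.

Choose $r$ such that $1$ is subequivalent to $p\otimes1_r$ over $B^\gamma$. By \eqref{big}, there is $n$ with $n\dim pE_1>n+r$. Then $(pE_1)^n$ contains $n+r$ orthonormal vectors. Applying $S$ to their entries, we get a matrix $V\in M_{n,n+r}(T^{(1)})$ with
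$$
V^*V=p\otimes1_{n+r},\qquad VV^*\leq p\otimes1_n .
$$
The projection $e=1\oplus(p\otimes1_n)\in M_{n+1}(T^\gamma)$ is subequivalent to $p\otimes1_{n+r}$ over $T^\gamma$. Composing this subequivalence with $V$, we obtain an isometry $v$ of degree one in $T'=eM_{n+1}(T)e$.

By Proposition \ref{iota}, $[e]=[1]$ in $K_0(T)$. Non-zero projections over a purely infinite simple algebra with the same $K_0$-class are equivalent \cite{cuntzK}. Hence $T'\cong T\cong A$. The core $eM_{n+1}(T^\gamma)e$ of $T'$ is simple. Its unique tracial state is the normalized restriction of $\operatorname{Tr}_{n+1}\otimes\tau$, and it again satisfies \eqref{scaling}. In particular, its value at $vav^*$ is $\lambda$ times its value at $a$. Transporting everything to $A$, we get i) and ii). The last sentence of the theorem is made precise and proved in Corollary \ref{DR}.
\end{proof}

Let $\alpha(a)=vav^*$ for $a\in A^\gamma$. This is an isomorphism of $A^\gamma$ onto the corner $\alpha(1)A^\gamma\alpha(1)$, with inverse $a\mapsto v^*av$. As in \cite[Section 3]{kwa}, it defines a right tensor $C^*$-category
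$$
\TT_\alpha(n,m)=\alpha^n(1)A^\gamma\alpha^m(1),\qquad a\otimes1=\alpha(a).
$$
By \cite[Sections 4 and 5]{kwa}, the Doplicher-Roberts algebra $\DR(\TT_\alpha)$ is the crossed product of $A^\gamma$ by $\alpha$. It is also the Cuntz-Pimsner algebra of the correspondence $X_\alpha=\alpha(1)A^\gamma$.

\begin{corollary}\label{DR}
Every unital separable exact purely infinite simple $C^*$-algebra $A$ has the form
$$
A\cong\DR(\TT_\alpha)\cong\OO_{X_\alpha},
$$
where the right tensoring of $\TT_\alpha$ is bijective and each algebra $\TT_\alpha(n,n)$ is simple and exact with a unique tracial state. If $A$ is nuclear, then so are these algebras.
\end{corollary}
\begin{proof}
The maps $\pi_{n,m}(a)=v^{*n}av^m$ form a faithful right tensor representation of $\TT_\alpha$ with $\pi_{n+1,m+1}(a\otimes1)=\pi_{n,m}(a)$. It admits the gauge action $z\mapsto\gamma_{\bar z}$. Its image generates $A$, since $A^{(k)}=A^\gamma v^k$ for $k\geq0$. By the gauge-invariant uniqueness theorem \cite[Section 7]{kwa}, it integrates to an isomorphism. The algebras $\TT_\alpha(n,n)$ are corners of $A^\gamma$, which is the range of a conditional expectation on $A$. This gives the remaining statements.
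\end{proof}

\begin{corollary}[Discrete decomposition]
Let $A$ be a separable exact purely infinite simple $C^*$-algebra, not necessarily unital, and let $0<\lambda<1$. There are a simple unital $C^*$-algebra $C$ with a unique tracial state, and an automorphism of $C\otimes\KK$ which scales the trace by $\lambda$, such that
$$
A\otimes\KK\cong(C\otimes\KK)\rtimes\Z .
$$
\end{corollary}
\begin{proof}
The algebra $A$ is stably isomorphic to any of its non-zero unital corners, so we may assume that it is unital. Put $C=A^\gamma$. As $C$ is simple and all spectral subspaces are non-zero, $C$ is a full corner of $A\rtimes_\gamma S^1$. Hence $(A\rtimes_\gamma S^1)\otimes\KK\cong C\otimes\KK$. By \eqref{scaling}, one of the two generators of the dual action scales the trace by $\lambda$. Now apply Takai duality.
\end{proof}

The next statement shows that the weak closure of our decomposition is Connes' decomposition of a factor.

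\begin{corollary}[KMS states]
The flow $t\mapsto\gamma_{e^{it}}$ on $A$ has exactly one KMS state. Its inverse temperature is $-\log\lambda$, and it generates a factor of type $\mathrm{III}_\lambda$.
\end{corollary}
\begin{proof}
Let $\omega$ be the composition of $\tau$ with the conditional expectation onto $A^\gamma$. By \eqref{scaling}, it is a KMS state at $\beta=-\log\lambda$. Since $A$ has no tracial states, any KMS state has a non-zero inverse temperature $\beta'$. So it is invariant and restricts to a trace on $A^\gamma$. Hence it equals $\omega$, and $e^{-\beta'}=\omega(vv^*)=\lambda$.

The centralizer of $\omega$ in $\pi_\omega(A)''$ is $\pi_\omega(A^\gamma)''\cong\pi_\tau(A^\gamma)''$. This is a factor, because $\tau$ is the only tracial state. Therefore $\pi_\omega(A)''$ is a factor, and its invariant $S$ equals the spectrum of the modular operator of $\omega$ \cite{connes}. This spectrum is $\{0\}\cup\lambda^{\Z}$.
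\end{proof}

\begin{example}
The Structure Theorem applies to all unital Kirchberg algebras, with or without the UCT. It also applies to $C(\Sigma)\rtimes_r\Gamma$ for every topologically free strong boundary action of a countable exact group $\Gamma$ on a compact metrizable space $\Sigma$. These algebras are exact, purely infinite and simple \cite{ls}, and they are nuclear only when the action is amenable.
\end{example}

\begin{remark}
Exactness was used twice: to embed $A$ into $\OO_2$ in Section \ref{s3}, and to obtain the standard embeddings in Section \ref{s2}. We do not know whether the Structure Theorem holds for all separable unital purely infinite simple $C^*$-algebras.
\end{remark}

\begin{thebibliography}{99}

\bibitem{brown} L. G. Brown, \emph{Extensions of AF algebras: the projection lifting problem}, Proc. Sympos. Pure Math. 38, Part 1, Amer. Math. Soc., 1982, 175--176.

\bibitem{bo} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

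\bibitem{connes} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{cuntz} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{cuntzK} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem{dr} S. Doplicher and J. E. Roberts, \emph{A new duality theory for compact groups}, Invent. Math. \textbf{98} (1989), 157--218.

\bibitem{dykror} K. J. Dykema and M. R\o rdam, \emph{Purely infinite, simple $C^*$-algebras arising from free product constructions}, Canad. J. Math. \textbf{50} (1998), 323--341.

\bibitem{ds} K. J. Dykema and D. Shlyakhtenko, \emph{Exactness of Cuntz-Pimsner $C^*$-algebras}, Proc. Edinb. Math. Soc. \textbf{44} (2001), 425--444.

\bibitem{est} G. A. Elliott, Y. Sato and K. Thomsen, \emph{On the bundle of KMS state spaces for flows on a $\mathcal Z$-absorbing $C^*$-algebra}, arXiv:2112.13336.

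\bibitem{farah} I. Farah, \emph{Combinatorial set theory of $C^*$-algebras}, Springer, 2019.

\bibitem{kir} E. Kirchberg, \emph{On subalgebras of the CAR-algebra}, J. Funct. Anal. \textbf{129} (1995), 35--63.

\bibitem{kp} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\OO_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53. Numbering as in arXiv:funct-an/9712002.

\bibitem{kumjian} A. Kumjian, \emph{On certain Cuntz-Pimsner algebras}, Pacific J. Math. \textbf{217} (2004), 275--289.

\bibitem{kwa} B. K. Kwa\'sniewski, \emph{$C^*$-algebras generalizing both relative Cuntz-Pimsner and Doplicher-Roberts algebras}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1809--1873.

\bibitem{ln} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{ls} M. Laca and J. Spielberg, \emph{Purely infinite $C^*$-algebras from boundary actions of discrete groups}, J. Reine Angew. Math. \textbf{480} (1996), 125--139.

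\bibitem{ms} M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz-Pimsner algebras}, arXiv:2605.21128.

\bibitem{neagu} R. Neagu, \emph{The admissible KMS bundles on classifiable $C^*$-algebras}, arXiv:2401.14096.

\bibitem{paschke} W. L. Paschke, \emph{The crossed product of a $C^*$-algebra by an endomorphism}, Proc. Amer. Math. Soc. \textbf{80} (1980), 113--118.

\bibitem{phillips} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{pimsner} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem{ror95} M. R\o rdam, \emph{Classification of certain infinite simple $C^*$-algebras}, J. Funct. Anal. \textbf{131} (1995), 415--458.

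\bibitem{rorbook} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.

\bibitem{spitzer} F. Spitzer, \emph{Principles of random walk}, 2nd ed., Springer, 1976.

\end{thebibliography}
\end{document}
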